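\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Sylow normalizers in monomial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaacs proved that if $P$ is a Sylow $p$-subgroup of a monomial group $G$ then
$N_G(P)/P'$ is monomial. We show that $N_G(P)$ itself need not be monomial, for any prime $p$.
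For every odd $p$ there is a counterexample with $|P|=p^3$, the smallest order
allowed by Isaacs' theorem, and another one in which $G$ has odd order.
\medskip

{\em Mathematics Subject Classification: 20C15, 20D20.}

{\em Keywords: M-group, Sylow normalizer, symplectic module.}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the inheritance of monomiality by subgroups.
We settle the case of Sylow normalizers.

\subsection{Terminology and notation}
All groups are finite and all characters are complex. We write $\Irr(G)$ for the set of
irreducible characters of $G$, $\chi_H$ for restriction, and $\psi^G$ for induction.
A character is {\em monomial\,} if it is induced from a linear character of a subgroup.
A group is {\em monomial}, or an {\em M-group}, if all its irreducible characters are monomial.
By Taketa's theorem, M-groups are solvable. Our general reference is \cite{Is1}.

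The stabilizer in $G$ of a vector or a character $x$ is denoted by $G_x$.
We write $P'=[P,P]$ and $\gamma_3(P)=[P',P]$.

\subsection{Subgroups of M-groups}
Dornhoff \cite{Do} proved that a normal Hall subgroup of an M-group is an M-group.
Neither hypothesis suffices by itself. Dade \cite{Da1} and van der Waall \cite{W} found
non-monomial normal subgroups of M-groups, and Fukushima \cite{F} found non-monomial Hall subgroups.

Groups of odd order tend to behave better. A normal subgroup of an M-group $G$ of odd order is
an M-group if $|G|=p^aq^b$ (Loukaki \cite{L}) or if $G$ has Fitting height at most $3$
(Huang and Hua \cite{HH}). On the other hand, \cite{HH} contains an M-group of odd order in which
a nonlinear primitive character of a subgroup induces irreducibly.
The general problem of normal subgroups in odd order is not settled here.

\subsection{Sylow normalizers}
\subsubsection{The question}
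For normalizers there is a general positive result, due to Isaacs \cite{Is2}:
{\em if $H$ is a Hall subgroup of an M-group $G$ then $N_G(H)/H'$ is an M-group.}

For general $H$ one has to divide by $H'$. Indeed, if $H$ is not an M-group, as in \cite{F},
then by Dornhoff's theorem $N_G(H)$ is not an M-group either. This obstruction disappears
for Sylow subgroups, which are always monomial.

\begin{question}\label{Q}
Let $P$ be a Sylow subgroup of an M-group $G$. Is $N_G(P)$ an M-group?
\end{question}

We recall this question being attributed to G.~Navarro, but we cannot give a precise reference.
By Isaacs' theorem the answer is positive if $P$ is abelian. It is also positive if
$N_G(P)=PC_G(P)$, because then $N_G(P)\simeq P\times N_G(P)/P$.
We know of no earlier counterexample.

\subsubsection{Main results}
The answer to Question~\ref{Q} is negative for every prime.

\begin{theorem}\label{mainA}
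For every odd prime $p$ there is an M-group $G$ of $p$-length one, with an extraspecial Sylow
$p$-subgroup $P$ of order $p^3$, such that $N_G(P)$ is not an M-group.
\end{theorem}

Here $|P'|=p$, so in Isaacs' theorem one cannot replace $P'$ by any smaller subgroup.
The groups of Theorem~\ref{mainA} have even order, and their construction depends on the
prime $2$. However, assuming that $|G|$ is odd does not help.

\begin{theorem}\label{mainB}
For every prime $p$ there is an M-group $G$, with a Sylow $p$-subgroup $P$ of odd index,
such that $N_G(P)/\gamma_3(P)$ is not an M-group. In particular, $N_G(P)$ is not an M-group.
If $p$ is odd then $G$ has odd order.
\end{theorem}

\subsection{Informal discussion}
Let $E$ be an extraspecial normal subgroup. The monomiality of a character that is nontrivial
on $Z(E)$ is governed by invariant Lagrangian subspaces of the symplectic space $E/Z(E)$.
This point of view is standard, see \cite{Da2}. We arrange that such subspaces exist for all the
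characters of $G$, but not for one character of $N_G(P)$.

In Theorem~\ref{mainA} the space is a sum of two halves, which become isomorphic on restriction to
a subgroup of index $p$. For that subgroup the diagonal is an invariant Lagrangian subspace.
The normalizer of $P$ retains only one half, which is anisotropic. The remaining characters of $G$
are made monomial by identifying $Z(E)$ with the center of a dihedral group, a device taken from
Dade's example \cite{Da1}.

Theorem~\ref{mainB} is reduced, by means of a wreath product, to finding a module in which the
stabilizer of every vector is an M-group but the stabilizer of some pair of vectors is not.
For this we use a semilinear group in which one vector is always fixed by a twisted field automorphism,
while two independent vectors never are. The same phenomenon, combined with central scalars and an
extraspecial group, underlies the example of Huang and Hua \cite[\S4]{HH}.

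\subsection{Organization}
In \S\ref{prelim} we collect standard facts on monomial characters.
Theorem~\ref{mainA} is proved in \S\ref{secA} and Theorem~\ref{mainB} in \S\ref{secB}.
These two sections are independent of each other.

\section{Preliminaries}\label{prelim}

Nothing in this section is new. We freely use the Clifford correspondence and
Gallagher's theorem \cite[6.11, 6.17]{Is1}.

\subsection{Generalities on monomial characters}\label{general}
The kernel of $\lambda^G$ is contained in $\Ker\lambda$. So a character of a quotient of $G$ is
monomial if and only if it is monomial as a character of $G$. Monomiality is preserved by induction and by
multiplication by linear characters, and a direct product of M-groups is an M-group.
A group having an abelian normal subgroup with supersolvable quotient is an M-group
\cite[6.22, 6.23]{Is1}.

Let $G=A\rtimes X$ and let $\mu$ be a linear character of $A$. Then $\mu$ extends to a
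linear character $\hat\mu$ of $A\rtimes X_\mu$ trivial on $X_\mu$. The irreducible characters of $G$
lying over $\mu$ are
\begin{equation}\label{little}
(\hat\mu\psi)^G,\qquad \psi\in\Irr(X_\mu).
\end{equation}

\begin{lemma}\label{cliff}
Let $A$ be an abelian normal subgroup of $G$, and let $\chi\in\Irr(G)$ lie over $\mu\in\Irr(A)$.
Then $\chi$ is monomial if and only if its Clifford correspondent in $\Irr(G_\mu)$ is.
\end{lemma}

\begin{proof}
The ``if'' part is clear. Let $\chi=\lambda^G$, where $\lambda$ is a linear character of $H$.
Then $\lambda^{HA}$ is irreducible. Its restriction to $A$ is $(\lambda_{H\cap A})^A$, which is
multiplicity free since $A$ is abelian. After conjugating $(H,\lambda)$ we can assume that this
restriction contains $\mu$. The Clifford correspondent $\nu$ of $\lambda^{HA}$ over $\mu$ is then a
linear character of $(HA)_\mu$. The monomial character $\nu^{G_\mu}$ lies over $\mu$ and induces
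$\chi$, so it is the Clifford correspondent of $\chi$.
\end{proof}

\begin{corollary}\label{semidirect}
If $A$ is abelian then the character \eqref{little} is monomial if and only if $\psi$ is.
In particular, $A\rtimes X$ is an M-group if and only if all the groups $X_\mu$, $\mu\in\Irr(A)$, are.
\qed
\end{corollary}

\subsection{Wreath products}

\begin{lemma}\label{wreath}
If $Y$ is an M-group and $C$ has prime order $\ell$ then $Y\wr C=Y^\ell\rtimes C$ is an M-group.
\end{lemma}

\begin{proof}
The irreducible characters of $Y^\ell$ are monomial, and those not fixed by $C$ induce irreducibly.
A fixed one has the form $\phi\times\dots\times\phi$, where $\phi=\lambda^Y$ for a linear character
$\lambda$ of some $H\subset Y$. Extend $\lambda\times\dots\times\lambda$ to $H\wr C$ and induce to
$Y\wr C$. The result is a monomial extension of $\phi\times\dots\times\phi$. The other irreducible
characters over $\phi\times\dots\times\phi$ are its products with linear characters of $C$.
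\end{proof}

\subsection{Extraspecial groups and Lagrangian subspaces}
Let $q$ be a prime and $E$ an extraspecial $q$-group with center $Z$. The commutator makes $V=E/Z$
a symplectic space over $\BF_q$. Over each nontrivial $\zeta\in\Irr(Z)$ there is exactly one
irreducible character of $E$. It has degree $|V|^{1/2}$ and vanishes outside $Z$.

\begin{definition}
A subspace $\Lambda\subset V$ is {\em isotropic\,} if $\Lambda\subset\Lambda^\perp$ and
{\em Lagrangian\,} if $\Lambda=\Lambda^\perp$. Let a group $L$ act on $V$ preserving the form.
Then $V$ is {\em hyperbolic for $L$\,} if it has an $L$-invariant Lagrangian subspace, and
{\em anisotropic for $L$\,} if it has no nonzero $L$-invariant isotropic subspace.
\end{definition}

\begin{lemma}\label{lagr}
Suppose that $E$ is normal in a group $T$ and $Z$ is central in $T$. Let $\chi\in\Irr(T)$ be
nontrivial on $Z$, and write $\chi(1)=k|V|^{1/2}$.
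\begin{enumerate}
\item[(i)] If $k=1$ and $V$ is hyperbolic for $T$ then $\chi$ is monomial.
\item[(ii)] If $\chi$ is monomial and $q\nmid k$ then $V$ is hyperbolic for some subgroup of index $k$ in~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in\Irr(Z)$ lie under $\chi$.

(i) The preimage $A\subset E$ of an invariant Lagrangian subspace is an abelian normal subgroup of $T$.
The character $\chi_A=\zeta^A$ is multiplicity free, so the Clifford correspondents of $\chi$ are linear.

(ii) Let $\chi=\lambda^T$, where $\lambda$ is a linear character of $H$. Since $Z$ is central and
$\chi$ does not vanish on it, $Z\subset H$ and $\lambda_Z=\zeta$. Hence
$(H\cap E)'\subset Z\cap\Ker\lambda=1$, so $\Lambda=(H\cap E)/Z$ is isotropic.
The index $|HE:H|=|V:\Lambda|$ is a power of $q$ that divides $\chi(1)$ and is at least $|V|^{1/2}$.
So it equals $|V|^{1/2}$. Thus $\Lambda$ is Lagrangian. It is invariant under $HE$, and $|T:HE|=k$.
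\end{proof}

\section{Sylow subgroups of order $p^3$}\label{secA}

In this section $p$ is an odd prime. We construct $G$ in \S\ref{field}--\ref{groupG}, prove that it is
an M-group in \S\ref{GisM}, and find a non-monomial character of the Sylow normalizer in \S\ref{proofA}.

\subsection{A field of characteristic $2$}\label{field}
Let $e$ be the order of $2$ modulo $p$, and let $F$ be the field with $2^{15e}$ elements.
Then $p$ divides $|F^\times|$. Let $C\subset F^\times$ be the subgroup of elements of order prime to $p$.

\begin{lemma}\label{Cfacts}
\begin{enumerate}
\item[(i)] $C$ generates $F$ as a ring.
\item[(ii)] No automorphism of the field $F$ inverts every element of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zsigmondy's theorem there is a prime modulo which $2$ has order $15e$. This prime is not $p$,
so $C$ has an element of that order. Such an element lies in no proper subfield, which proves (i).
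For (ii), note that $C$ has an element of order $7$ or $31$, and that $-1$ is not a power of $2$
modulo either of these primes.
\end{proof}

Let $\cH$ be the space of functions $F\to\BC$ and let $\Tr:F\to\BF_2$ be the trace. The operators
\[
f(x)\mapsto \pm(-1)^{\Tr(bx)}f(x+a),\qquad a,b\in F,
\]
form an extraspecial $2$-group $E_F$ acting irreducibly on $\cH$. Its quotient by the center $\{\pm1\}$
is the space of pairs $(a,b)$ with the form $\Tr(ab'+a'b)$. For $t\in F^\times$ set
\[
(D_tf)(x)=f(t^{-1}x),\qquad (\Phi f)(x)=|F|^{-1/2}\sum_{x'\in F}(-1)^{\Tr(xx')}f(x').
\]
Then
\begin{equation}\label{rels}
D_tD_{t'}=D_{tt'},\qquad \Phi^2=1,\qquad \Phi D_t\Phi=D_t^{-1}.
\end{equation}
These operators normalize $E_F$, and they act on $E_F/\{\pm1\}$ by
\begin{equation}\label{acts}
D_t:(a,b)\mapsto(ta,t^{-1}b),\qquad \Phi:(a,b)\mapsto(b,a).
\end{equation}

\subsection{The group $G$}\label{groupG}
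\subsubsection{The group $S$}
Let $P=\langle u,v\rangle$ be the extraspecial group of order $p^3$ and exponent $p$.
Put $w=[u,v]$ and $P_1=\langle v,w\rangle$. Fix a homomorphism $\alpha:P\to F^\times$ with kernel $P_1$.
Put $B=C\times C$.

Let the Klein four-group $\langle y,z\rangle$ act on $P\times B$ as follows:
\begin{align*}
y&:\quad u\mapsto u, & v&\mapsto v^{-1}, & (c_1,c_2)&\mapsto(c_2,c_1),\\
z&:\quad u\mapsto u^{-1}, & v&\mapsto v^{-1}, & (c_1,c_2)&\mapsto(c_1^{-1},c_2^{-1}).
\end{align*}
Thus $y$ inverts $w$ and fixes $\alpha$, while $z$ fixes $w$ and inverts $\alpha$. Set
\[
S=(P\times B)\rtimes\langle y,z\rangle .
\]
This group is supersolvable, because $\langle w\rangle$, $P_1$, $P$, the diagonal of $B$, and $B$ are
normal in it and $C$ is cyclic.

\subsubsection{The action of $S$ on an extraspecial group}
By \eqref{rels}, there is a representation $\rho$ of $S$ in $\cH^{\ot4}$ such that
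\begin{gather*}
\rho(g,c_1,c_2)=D_{c_1}\ot D_{c_2}\ot D_{\alpha(g)c_1}\ot D_{\alpha(g)c_2},
\qquad g\in P,\ (c_1,c_2)\in B,\\
\rho(z)=\Phi^{\ot4},
\end{gather*}
and $\rho(y)$ is the permutation $(12)(34)$ of the tensor factors.

Let $E$ be the group of operators $e_1\ot e_2\ot e_3\ot e_4$ with $e_i\in E_F$. It is extraspecial with
center $Z=\{\pm1\}$, it acts irreducibly, and it is normalized by $\rho(S)$. So we can form
$E\rtimes S$. This group acts on $\cH^{\ot4}$, with a character $\omega$ whose restriction to $E$ is irreducible.

\subsubsection{Definition of $G$}
Let $K$ be the dihedral group of order $8$ and $\kappa$ its central involution. Identify
$K/\langle\kappa\rangle$ with $\langle y,z\rangle$, and let $K^y,K^z\subset K$ be the preimages of
$\langle y\rangle,\langle z\rangle$. The group $\tilde S=(P\times B)\rtimes K$ acts on $E$ through
$\tilde S/\langle\kappa\rangle=S$. Define
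\[
G=(E\rtimes\tilde S)/\langle(-1)\cdot\kappa\rangle .
\]
Both $E$ and $\tilde S$ embed in $G$, and $G/Z=(E/Z)\rtimes S$.
The subgroup $P$ is a Sylow $p$-subgroup of $G$. The normal series $EB\subset EBP\subset G$
shows that $G$ has $p$-length one.

\subsection{Isotropic subspaces}
The space $V=E/Z$ is the orthogonal sum $V_1\oplus V_2\oplus V_3\oplus V_4$, where
$V_i=F\times F$ corresponds to the $i$-th tensor factor. Write $V_i=A_i\oplus A_i^*$, where
$A_i=F\times0$ and $A_i^*=0\times F$. By \eqref{acts}, the subspace of $P$-fixed vectors is
\[
V^0=V_1\oplus V_2 .
\]

\begin{lemma}\label{hyp}
$V$ is hyperbolic for each of the following subgroups of $S$:
\[
L_1=(P\times B)\langle y\rangle,\qquad L_2=(P\times B)\langle yz\rangle,\qquad
L_3=(P_1\times B)\langle y,z\rangle .
\]
\end{lemma}

\begin{proof}
For $L_1$ take $A_1\oplus A_2\oplus A_3\oplus A_4$. For $L_2$ take
$A_1\oplus A_2^*\oplus A_3\oplus A_4^*$. For $L_3$ take the set of vectors $(x_1,x_2,x_1,x_2)$.
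This last subspace is Lagrangian since the characteristic is $2$, and it is $L_3$-invariant since
$\alpha$ is trivial on $P_1$.
\end{proof}

\begin{lemma}\label{anis}
$V^0$ is anisotropic for $B\langle z\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Cfacts}(i), the $\BF_2B$-modules $A_1,A_1^*,A_2,A_2^*$ are simple. We claim that they are
pairwise non-isomorphic. Modules with different subscripts have different kernels.
An isomorphism $A_i\to A_i^*$ would be an additive bijection $\beta:F\to F$ with
$\beta(ca)=c^{-1}\beta(a)$ for $c\in C$. Conjugation by $\beta$ would then preserve the ring $F$
of operators generated by $C$ and would invert $C$. This contradicts Lemma~\ref{Cfacts}(ii).

So every nonzero $B$-submodule of $V^0$ contains one of the four modules. If it is also $z$-invariant
then it contains $V_1$ or $V_2$, and hence it is not isotropic.
\end{proof}

\subsection{Monomiality of $G$}\label{GisM}

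\begin{lemma}\label{inducers}
Let $\psi\in\Irr(\tilde S)$ be nontrivial on $\kappa$. Then $\psi$ is induced from a linear character of a
subgroup whose image in $S$ is contained in $L_1$, $L_2$, or $L_3$.
\end{lemma}

\begin{proof}
All proper subgroups of $K$ are abelian. There are three cases.

(a) {\em $\psi$ is trivial on $P\times B$.} Then $\psi$ is the character of degree $2$ of $K$.
It is induced from a linear character of $(P\times B)K^y$, whose image is $L_1$.

(b) {\em $\psi$ is trivial on $w$ but not on $P\times B$.} Then $\psi$ lies over a linear character
$\mu\ne1$ of $P\times B$. The element $z$ takes $\mu$ to $\mu^{-1}$, and $\mu^{-1}\ne\mu$ since
$|P\times B|$ is odd. So the image of $K_\mu$ in $\langle y,z\rangle$ lies in $\langle y\rangle$ or in
$\langle yz\rangle$. In particular, $K_\mu$ is abelian. By \eqref{little}, $\psi$ is induced from a linear
character of $(P\times B)K_\mu$, whose image lies in $L_1$ or $L_2$.

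(c) {\em $\psi$ is nontrivial on $w$.} The subgroup $A=P_1\times B$ is abelian and normal in $\tilde S$.
Let $\mu\in\Irr(A)$ lie under $\psi$. Then $\mu(w)\neq1$, so the stabilizer of $\mu$ in $P\times B$ is $A$.
Hence $\tilde S_\mu=A\rtimes Q$ for a $2$-group $Q$. Replacing $\mu$ by a conjugate, we can assume that
$Q\subset K$. Since $Q$ fixes $\mu$, it centralizes $w$. So $Q\subset K^z$ and $Q$ is abelian.
By \eqref{little}, the Clifford correspondent of $\psi$ is a linear character of $A\rtimes Q$.
The image of this group lies in $L_3$.
\end{proof}

\begin{proposition}\label{GM}
$G$ is an M-group.
\end{proposition}

\begin{proof}
The group $G/Z=V\rtimes S$ is an M-group because $V$ is abelian and $S$ is supersolvable.
So let $\chi\in\Irr(G)$ be nontrivial on $Z$, and view it as a character of $E\rtimes\tilde S$.
By Gallagher's theorem, $\chi=\omega\psi$ with $\psi\in\Irr(\tilde S)$. Since $\chi$ is nontrivial on
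$\kappa$ and $\omega$ is trivial on $\kappa$, the character $\psi$ is nontrivial on $\kappa$.

Write $\psi=\lambda^{\tilde S}$, where $\lambda$ is a linear character of a subgroup $L$ as in
Lemma~\ref{inducers}. Then $\chi$ is induced from the character $\omega_{EL}\lambda$ of $EL$, whose
restriction to $E$ is irreducible. By Lemmas~\ref{hyp} and \ref{lagr}(i), $\omega_{EL}\lambda$ is monomial.
Hence so is $\chi$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainA}}\label{proofA}
It remains to show that $N=N_G(P)$ is not an M-group. Let $E^0\subset E$ be the preimage of $V^0$.
It is the extraspecial group of operators $e_1\ot e_2\ot1\ot1$. We have $\tilde S\subset N$ and
$N\cap E=C_E(P)=E^0$, so $N=E^0\tilde S$.

Fix a nontrivial character $\mu$ of the normal subgroup $\langle w\rangle$ of $N$. Its stabilizer is
\[
T=E^0\,(P\times B)\,K^z .
\]
Let us construct a character $\theta\in\Irr(T)$ of degree $p|V^0|^{1/2}$ which lies over $\mu$ and is
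nontrivial on $Z$.

The action of $E^0\rtimes S$ on the first two tensor factors has a character $\omega^0$ of degree
$|V^0|^{1/2}$ whose restriction to $E^0$ is irreducible. The irreducible character of $P$ over $\mu$ has
degree $p$ and is fixed by $z$, so it extends to $P\rtimes\langle z\rangle$. Inflate an extension to
$(P\times B)K^z$ and multiply it by a linear character of the abelian group $K^z$ which is nontrivial on
$\kappa$. Call the result $\psi$. By Gallagher's theorem, $\theta=\omega^0\psi$ is irreducible.
It is trivial on $(-1)\cdot\kappa$, so it is a character of $T$ with the required properties.

By the Clifford correspondence, $\theta^N$ is irreducible. Suppose that it is monomial.
Then $\theta$ is monomial by Lemma~\ref{cliff}. By Lemma~\ref{lagr}(ii), $V^0$ is hyperbolic for a
subgroup $L$ of index $p$ in $T$. Since $P$ is a normal Sylow $p$-subgroup of $T$, we have $T=LP$.
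But $P$ acts trivially on $V^0$, so $V^0$ is hyperbolic for $T$. This contradicts Lemma~\ref{anis}.
\qed

\begin{remark}
Theorem~\ref{mainA} does not extend to $p=2$. Let $G$ be solvable with a non-abelian Sylow subgroup $P$ of
order $8$. If $N_G(P)\ne PC_G(P)$ then $P$ is quaternion and $G/O_{2'}(G)\simeq SL(2,3)$, which is not an
M-group. So if $G$ is an M-group then $N_G(P)=PC_G(P)$, and this is an M-group by Isaacs' theorem.
\end{remark}

\section{Sylow subgroups of odd index}\label{secB}

In this section $p$ is any prime. The notation of \S\ref{secA} is no longer in force.

\subsection{Reduction to stabilizers of vectors}
Let $X$ be a group of order prime to $p$ and $\cF$ a finite $\BF_pX$-module. Let $W$ be the group of
characters of $\cF$, so that $\Irr(W)=\cF$ as $X$-modules. Let $a$ have order $p$, and set
\begin{equation}\label{defG}
G=(W\rtimes X)\wr\langle a\rangle,\qquad P=W^p\rtimes\langle a\rangle .
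\end{equation}
Then $P$ is a Sylow $p$-subgroup of $G$, of index $|X|^p$.

\begin{proposition}\label{reduction}
\begin{enumerate}
\item[(i)] If $X_f$ is an M-group for every $f\in\cF$ then $G$ is an M-group.
\item[(ii)] If $X_f\cap X_{f'}$ is not an M-group for some nonzero $f,f'\in\cF$ then
$N_G(P)/\gamma_3(P)$ is not an M-group.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from Corollary~\ref{semidirect} and Lemma~\ref{wreath}.

Let us prove (ii). An element of $X^p$ normalizes $\langle a\rangle$ only if it commutes with $a$.
Hence
\[
N:=N_G(P)=W^p\rtimes(X\times\langle a\rangle),
\]
where $X$ is embedded diagonally in $X^p$. Consider the character
\[
\mu=(f+if')_{i\in\BF_p}\in\cF^p=\Irr(W^p).
\]
It is not fixed by $a$, because $f'\neq0$. Since $p\nmid|X|$, every subgroup of $X\times\langle a\rangle$
is the product of its intersections with the two factors. So the stabilizer of $\mu$ in
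$X\times\langle a\rangle$ is $X_f\cap X_{f'}$. By Corollary~\ref{semidirect}, $N$ has a non-monomial
irreducible character $\chi$ over $\mu$.

We have $(a-1)^2\mu=0$, so $\mu$ is trivial on $\gamma_3(P)=(a-1)^2W^p$. This subgroup is normal
in $N$, so it lies in the kernel of $\chi$.
\end{proof}

It remains to find a group $X$ of odd order and a module $\cF$ satisfying both hypotheses.
Fix odd primes $r$ and $q$, different from $p$, such that $r$ divides $q+1$. For instance, one of the pairs
$(r,q)=(3,5)$, $(7,13)$ will do.

\subsection{A semilinear group}
Let $F_0$ be a finite field of characteristic $p$ whose order $s$ is congruent to $1$ modulo $q^2$.
Let $F$ be its extension of degree $q$, and let $\sigma$ generate $\operatorname{Gal}(F/F_0)$.
Let $m\in F_0^\times$ have order $q^2$.

The group of elements of norm $1$ in $F^\times$ has order $1+s+\dots+s^{q-1}$. This number is odd and
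congruent to $q$ modulo $q^2$. So this group equals $\langle m^q\rangle\times J$, where $|J|$ is prime
to $2pq$. View elements of $F^\times$ as multiplication operators on $F$, and set
\[
\Gamma=\langle m\rangle\times(J\rtimes\langle\sigma\rangle)\subset GL_{F_0}(F).
\]
Define a homomorphism $\eps:\Gamma\to\BF_q$ by
\[
\eps(m^ij\sigma^k)=i+k,\qquad j\in J .
\]

\begin{lemma}\label{semilinear}
\begin{enumerate}
\item[(i)] For every $x\in F$ the group $\Gamma_x$ is an M-group, and $\eps$ maps its center onto $\BF_q$.
\item[(ii)] If $x,x'\in F$ are linearly independent over $F_0$ then $\Gamma_x\cap\Gamma_{x'}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All subgroups of $\Gamma$ are metacyclic, so they are M-groups. If $x=0$ then $m$ is central in
$\Gamma_x=\Gamma$ and $\eps(m)=1$. Let $x\ne0$. Then $\Gamma_x$ contains no nontrivial multiplication,
so $|\Gamma_x|$ divides $q$. The element $x/\sigma(x)$ has norm $1$, so it equals $m^{qi}j$ for some
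$i$ and some $j\in J$. The operator $m^{qi}j\sigma$ fixes $x$, and $\eps$ takes the value $1$ on it.

(ii) Suppose that $t\sigma^k$, $t\in F^\times$, fixes $x$ and $x'$. Then $\sigma^k$ fixes
$x'/x\notin F_0$. Since $q$ is prime, $\sigma^k=1$, and then $t=1$.
\end{proof}

\subsection{The group $X$ and the module $\cF$}
Let $U=\BF_{q^2}$ and let $C\subset U^\times$ be the subgroup of order $r$. Choose a nonzero alternating
$\BF_q$-bilinear form $\langle\,,\rangle$ on the plane $U$. The elements of $C$ have norm $1$, so
multiplication by them preserves the form. Since $r\nmid q-1$, the group $C$ is not contained in $\BF_q$.
Hence $C$ spans $U$ over $\BF_q$ and acts on $U$ irreducibly.

Let $E=U\times\BF_q$ with the multiplication
\[
(u,t)(u',t')=(u+u',\,t+t'+\tfrac12\langle u,u'\rangle).
\]
This is an extraspecial group of order $q^3$ with center $Z=0\times\BF_q$. The group $U=E/Z$ acts on $E$ by
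inner automorphisms, and $c\in C$ acts by $(u,t)\mapsto(cu,t)$. Together these define an action of
$U\rtimes C$ on $E$ which is trivial on $Z$.

Realize $\Gamma\wr C$ as $\Gamma^C\rtimes C$, where $\Gamma^C$ is the group of functions $C\to\Gamma$ and
$C$ acts by translations. The homomorphism
\begin{equation}\label{pi}
\pi:\Gamma^C\to U,\qquad \pi(\gamma)=\sum_{c\in C}\eps(\gamma(c))\,c
\end{equation}
is $C$-equivariant, so it extends to a homomorphism $\Gamma\wr C\to U\rtimes C$. In this way
$\Gamma\wr C$ acts on $E$. Set
\[
X=E\rtimes(\Gamma\wr C),\qquad \cF=F^C .
\]
Here $\Gamma\wr C$ acts on the space $\cF$ of functions $C\to F$ in the natural way, and $E$ acts trivially.
The order of $X$ is odd and prime to $p$.

\subsection{Stabilizers of one and two vectors}

\begin{proposition}\label{one}
For every $f\in\cF$ the group $X_f$ is an M-group.
\end{proposition}

\begin{proof}
We have $X_f=E\rtimes\Delta$, where $\Delta=(\Gamma\wr C)_f$. Put
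\[
\Delta_0=\Delta\cap\Gamma^C=\prod_{c\in C}\Gamma_{f(c)} .
\]
By Lemma~\ref{semilinear}(i) and formula \eqref{pi}, $\Delta_0$ is an M-group and
\begin{equation}\label{onto}
\pi(Z(\Delta_0))=U .
\end{equation}

The group $\Delta$ is also an M-group. Indeed, if $\Delta\ne\Delta_0$ then $|\Delta:\Delta_0|=r$ and all
values of $f$ lie in one $\Gamma$-orbit. So $f$ is conjugate under $\Gamma^C$ to a constant function, with
value $x$ say. Then $\Delta\simeq\Gamma_x\wr C$, and Lemma~\ref{wreath} applies.

First consider $X_f/Z=U\rtimes\Delta$. The group $\Delta_0$ acts trivially on $U$, and a nontrivial element
of $C$ fixes no nontrivial character of $U$. So the stabilizer in $\Delta$ of a character of $U$ is
$\Delta$ or $\Delta_0$. By Corollary~\ref{semidirect}, $X_f/Z$ is an M-group.

Now let $\chi\in\Irr(X_f)$ be nontrivial on $Z$. Since $[E,\Delta_0]\subset Z$, the abelian subgroup
\[
A=Z\times Z(\Delta_0)
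\]
is normal in $X_f$. Let $\mu\in\Irr(A)$ lie under $\chi$. Then $\mu$ is faithful on $Z$.
The commutator of $(u,t)\in E$ with $d\in Z(\Delta_0)$ is the element $\pm\langle u,\pi(d)\rangle$ of $Z$.
So \eqref{onto} shows that $E_\mu=Z$, and the $E$-orbit $\Omega$ of $\mu$ has $q^2$ elements.

Let $\Delta_1\subset\Delta$ be the stabilizer of the set $\Omega$. The group $\Delta_0$ centralizes $A$, so it
fixes every element of $\Omega$. Hence $\Delta_1$ equals $\Delta_0$ or $\Delta$, and it acts on $\Omega$ through
a group of order $1$ or $r$. Since $r\nmid q^2$, there is a fixed point, and we can assume that it is $\mu$.
The stabilizer of $\mu$ in $X_f$ lies in $E\Delta_1$, contains $\Delta_1$, and meets $E$ in $Z$.
So it equals $Z\times\Delta_1$, which is an M-group. By the Clifford correspondence, $\chi$ is monomial.
\end{proof}

\begin{proposition}\label{two}
Let $f,f'\in\cF$ be constant functions whose values are linearly independent over $F_0$.
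Then $X_f\cap X_{f'}=E\rtimes C$, and this is not an M-group.
\end{proposition}

\begin{proof}
Both $E$ and $C$ fix $f$ and $f'$. By Lemma~\ref{semilinear}(ii), no nontrivial element of $\Gamma^C$
fixes both functions. This proves the equality.

An irreducible character of $E$ of degree $q$ is $C$-invariant. Since $C$ is cyclic, it extends to
$E\rtimes C$. If the extension were monomial then $U$ would be hyperbolic for $C$ by Lemma~\ref{lagr}(ii).
But $C$ acts irreducibly on $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainB}}
Define $G$ and $P$ by \eqref{defG}. The index $|G:P|=|X|^p$ is odd.
By Propositions~\ref{one} and \ref{reduction}(i), $G$ is an M-group.
By Propositions~\ref{two} and \ref{reduction}(ii), $N_G(P)/\gamma_3(P)$ is not an M-group.
\qed

\begin{remark}
The groups just constructed have $p$-length two. We do not know whether Question~\ref{Q} has a positive
answer for groups that have both odd order and $p$-length one.
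\end{remark}

\end{document}
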